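\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\slC}{\mathrm{SL}_3(\CC)}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[A short proof of a Clebsch-Gordan formula]{A short proof of the Clebsch-Gordan formula for $\slC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning and Graf v.\ Bothmer found an explicit basis for the equivariant maps $R\otimes S\to T$, where $R$, $S$, $T$ are irreducible $\slC$-modules. We prove their theorem without the Littlewood-Richardson rule or any other formula for multiplicities. The space of these maps embeds into a weight space in three ways, and one of the three embeddings is onto because any two sides of a triangle have a vertex in common.
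\end{abstract}
\maketitle

\section{Introduction}

Let $V(d)$ be the $\mathrm{SL}_2(\CC)$-module of forms of degree $d$ in $z_1,z_2$. For $0\le n\le\min(d_1,d_2)$, every equivariant map
\[
V(d_1)\otimes V(d_2)\to V(d_1+d_2-2n)
\]
is a multiple of the $n$-th transvectant, and one can see this without decomposing the tensor product. The vector $z_1^{d_1}\otimes z_2^{d_2}$ generates the source, so its image determines the map. That image lies in the weight space spanned by $z_1^{d_1-n}z_2^{d_2-n}$, and for the transvectant it is not zero.

For $G:=\slC$, with irreducible modules $V(a,b)$, the corresponding problem is to find a basis of
\[
H:=\Hom_G\bigl(V(a,b)\otimes V(c,d),\,V(e,f)\bigr).
\]
It was solved by B\"ohning and Graf v.\ Bothmer \cite[Theorem 3.1]{BvB}, who needed the answer for rationality questions. Their basis consists of monomials in four differential operators. They check linear independence by evaluating on one vector. To see that the maps span, they invoke the Littlewood-Richardson rule and convert it into inequalities for the exponents. Two other general theories can be used for this second step:
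\begin{itemize}
\item \emph{Berenstein-Zelevinsky triangles} \cite{BZ}, which also compute $\dim H$. Manon \cite[\S 3]{Man} derives from them a presentation of the algebra of all triple tensor invariants of $G$.
\item \emph{Classical invariant theory}, where the first fundamental theorem \cite{Weyl} expresses all invariants through contractions and determinants. See \cite{PS} for a calculus of this kind for $\mathrm{SU}(3)$.
\end{itemize}

We show here that none of these tools is needed, because the argument for binary forms carries over. As before, $H$ embeds into a weight space of $V(e,f)$. This space may be too large (Example \ref{eThreeBounds}), but each of the three modules can play the part of the target, so there are three bounds for $\dim H$. We observe that \emph{one of the three is always attained}. Indeed, the basis is indexed by the integers $j$ satisfying three upper and three lower bounds, and these are naturally attached to the sides of a triangle. Each weight space sees the bounds on the two sides through one vertex. Hence some weight space sees both the strongest upper bound and the strongest lower bound.

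The embedding into a weight space is classical (Kostant \cite{Kos}, Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}). The independence argument, including the vector $m$ and the test for divisibility by $e_2x_2$, is taken from \cite{BvB}. Labelling invariants by six contraction numbers is also an old device, used for instance in \cite{PS} and \cite{Man}. Our contribution is the comparison of the three bounds in Proposition \ref{pUpperBound}. We prove all of these ingredients, and quote only the textbook description of $V(a,b)$ on which the statement of the theorem rests.

Section 2 contains the upper bound for $\dim H$. In Section 3 we state the formula (Theorem \ref{tBasis}) and complete its proof. Section 4 gives examples, among them the maps used in the rationality proofs of \cite{BvB}.

\section{Weight spaces for $\slC$}

Let $e_1,e_2,e_3$ be the standard basis of $\CC^3$ and $x_1,x_2,x_3$ the dual basis. We write $S^a\otimes D^b$ for the polynomials of degree $a$ in the $e_i$ and degree $b$ in the $x_i$, and put
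\[
\Delta:=\sum_{i=1}^3\frac{\partial^2}{\partial e_i\,\partial x_i},\qquad
\delta:=e_1x_1+e_2x_2+e_3x_3 .
\]
Let $U\subset G$ be the group of unipotent upper triangular matrices. We recall the following from \cite[Lectures 12 and 13]{FH}.
\begin{itemize}
\item The kernel $V(a,b)$ of $\Delta$ on $S^a\otimes D^b$ is irreducible, with dual $V(b,a)$. Its highest weight vector $e_1^ax_3^b$ is fixed by $U$, and the $U$-translates of its lowest weight vector $e_3^ax_1^b$ span it.
\item One has $S^a\otimes D^b\simeq\bigoplus_{i=0}^{\min(a,b)}V(a-i,b-i)$. Since multiplication by $\delta$ is injective, the equivariant projection $\pi_{a,b}\colon S^a\otimes D^b\to V(a,b)$ therefore has kernel $\delta\cdot(S^{a-1}\otimes D^{b-1})$.
\end{itemize}

Fix non-negative integers $a,\dots,f$ and set
\[
t:=\frac{(a+c+f)-(b+d+e)}{3},\qquad s:=t+b+d-f .
\]
These are the numbers $s$ and $t$ of \cite{BvB}. The action of the centre of $G$ shows that $H=0$ unless $t\in\ZZ$, so we assume $t\in\ZZ$ from now on. Put $k:=\max(t,0)$ and $l:=\max(-t,0)$.

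By a \emph{table} we mean an integer $3\times3$ matrix $N=(n_{pq})$ with zero diagonal,
\[
\text{row sums } a-k,\ c-k,\ f-k,\qquad
\text{column sums } b-l,\ d-l,\ e-l .
\]
The two totals agree because $k-l=t$. The entry $j=n_{21}$ is arbitrary and determines the others, so the tables are
\begin{equation}\label{fTable}
N_j=\begin{pmatrix}
0& s-l-j& a-s-t+j\\
j&0& c-k-j\\
b-l-j& d-s+j&0
\end{pmatrix},\qquad j\in\ZZ .
\end{equation}
Finally, let
\[
m:=e_1^ax_3^b\otimes e_3^cx_1^d\in V(a,b)\otimes V(c,d),
\]
and let $W\subset V(e,f)$ be the space of vectors with the same weight as $m$ under the diagonal torus.

\begin{lemma}\label{lCyclic}
The map $H\to W$, $\varphi\mapsto\varphi(m)$, is injective.
\end{lemma}

\begin{proof}
Put $v=e_1^ax_3^b$. The $U$-translates of $m$ span $v\otimes V(c,d)$. So the $G$-module generated by $m$ contains $gv\otimes V(c,d)$ for all $g\in G$, and is therefore the whole tensor product.
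\end{proof}

\begin{lemma}\label{lWeightSpace}
Let $N$ run through the tables whose third row and third column are non-negative, and put
\[
M(N):=e_1^{n_{13}}e_2^{\,l}e_3^{n_{23}}\,x_1^{n_{32}}x_2^{\,k}x_3^{n_{31}} .
\]
Then the vectors $\pi_{e,f}(M(N))$ form a basis of $W$.
\end{lemma}

\begin{proof}
Divide by $\delta$, taking $e_2x_2$ as its leading term. This shows that $\pi_{e,f}$ maps the monomials of bidegree $(e,f)$ not divisible by $e_2x_2$ to a basis of weight vectors of $V(e,f)$. Write such a monomial as $e_1^{n_{13}}e_2^{l'}e_3^{n_{23}}x_1^{n_{32}}x_2^{k'}x_3^{n_{31}}$ with $k'l'=0$. It has the weight of $m$ if and only if
\[
n_{13}-n_{32}-(a-d)\;=\;l'-k'\;=\;n_{23}-n_{31}-(c-b).
\]
These three expressions add up to $-3t$, so the condition forces $(k',l')=(k,l)$. The bidegree then gives the sums required of the third row and column, and the two equations become
\[
a-k-n_{13}=d-l-n_{32},\qquad c-k-n_{23}=b-l-n_{31}.
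\]
They say precisely that the four exponents extend to a table, with these two common values as $n_{12}$ and $n_{21}$.
\end{proof}

\begin{proposition}\label{pUpperBound}
The dimension of $H$ is at most the number of tables with non-negative entries.
\end{proposition}

\begin{proof}
Let $w_r$ be the number of tables whose $r$-th row and $r$-th column are non-negative. The two lemmas give $\dim H\le w_3$. Now $H$ is the space of invariant trilinear forms on $V(a,b)\times V(c,d)\times V(f,e)$. A permutation of the pairs $(a,b)$, $(c,d)$, $(f,e)$ preserves $\dim H$ and $t$, and permutes the rows and columns of the tables simultaneously. Hence
\[
\dim H\le w_r\qquad\text{for } r=1,2,3 .
\]

In \eqref{fTable}, the entries $n_{12},n_{23},n_{31}$ are constants minus $j$, so one of them, say $n_{pq}$, is the smallest of the three for all $j$. The entries $n_{21},n_{32},n_{13}$ are constants plus $j$, so they too have a smallest member $n_{p'q'}$. The two-element subsets $\{p,q\}$ and $\{p',q'\}$ of $\{1,2,3\}$ share an element $r$. If the $r$-th row and column of a table are non-negative, then so are $n_{pq}$ and $n_{p'q'}$, and thus all entries. For this $r$, therefore, $w_r$ is the number of non-negative tables.
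\end{proof}

\section{A basis for the space of equivariant maps}

We mark the variables of $V(a,b)$ with one prime and those of $V(c,d)$ with two, so that elements of $V(a,b)\otimes V(c,d)$ become polynomials in $e_i',x_i',e_i'',x_i''$. On polynomials in these and the unprimed variables we have the equivariant operators
\begin{gather*}
\alpha:=\sum_{i=1}^3\frac{\partial^2}{\partial e_i'\,\partial x_i''},\qquad
\vartheta:=\sum_{\sigma\in\mathfrak S_3}\mathrm{sgn}(\sigma)\,x_{\sigma(3)}\frac{\partial^2}{\partial e'_{\sigma(1)}\,\partial e''_{\sigma(2)}},\\
\beta:=\sum_{i=1}^3\frac{\partial^2}{\partial x_i'\,\partial e_i''},\qquad
\omega:=\sum_{\sigma\in\mathfrak S_3}\mathrm{sgn}(\sigma)\,e_{\sigma(1)}\frac{\partial^2}{\partial x'_{\sigma(2)}\,\partial x''_{\sigma(3)}} .
\end{gather*}

\begin{theorem}[{\cite[Theorem 3.1]{BvB}}]\label{tBasis}
Let $J$ be the set of integers $j$ with
\begin{gather*}
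0\le j\le s+t\le c+d,\qquad 0\le s-j\le d,\qquad s+t-j\le a,\\
j\le b,\qquad j\le b+t,\qquad j\le c-t,\qquad j\le c .
\end{gather*}
Then the maps
\[
\varphi_j:=\begin{cases}
\pi_{e,f}\circ\vartheta^{t}\circ\beta^j\circ\alpha^{s-j}&\text{if } t\ge0,\\
\pi_{e,f}\circ\omega^{-t}\circ\beta^j\circ\alpha^{s+t-j}&\text{if } t\le0,
\end{cases}\qquad j\in J,
\]
form a basis of $\Hom_G\bigl(V(a,b)\otimes V(c,d),V(e,f)\bigr)$.
\end{theorem}

\begin{remark}
It is understood that all primes are erased before $\pi_{e,f}$ is applied, that is, the tensor factors are multiplied together. In \cite{BvB} the primes on the $x_i$ are erased already before $\vartheta$, and those on the $e_i$ before $\omega$. The maps are the same, since these operators do not differentiate the variables in question. We need not assume that $V(e,f)$ occurs in the tensor product: the theorem shows that it does exactly when $J\neq\emptyset$.
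\end{remark}

\begin{proof}[Proof of Theorem \ref{tBasis}]
The inequality $s+t\le c+d$ follows from $s-j\le d$ and $j\le c-t$. By \eqref{fTable}, the remaining inequalities say exactly that $N_j$ is non-negative. So $\dim H\le|J|$ by Proposition \ref{pUpperBound}, and it suffices to show that the $\varphi_j$ are independent.

Let $j\in J$ and $N_j=(n_{pq})$. For either sign of $t$,
\[
\varphi_j=\pi_{e,f}\circ\vartheta^k\circ\omega^l\circ\beta^{n_{21}}\circ\alpha^{n_{12}} .
\]
The only variables in $m$ are $e_1',x_3',e_3'',x_1''$. On polynomials containing no other primed variable, $\alpha,\beta,\vartheta,\omega$ act as
\[
\frac{\partial^2}{\partial e_1'\,\partial x_1''},\qquad
\frac{\partial^2}{\partial x_3'\,\partial e_3''},\qquad
-x_2\frac{\partial^2}{\partial e_1'\,\partial e_3''},\qquad
e_2\frac{\partial^2}{\partial x_3'\,\partial x_1''}.
\]
Consequently
\begin{equation}\label{fValue}
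\varphi_j(m)=(-1)^k\,\frac{a!\,b!\,c!\,d!}{n_{13}!\,n_{31}!\,n_{23}!\,n_{32}!}\;\pi_{e,f}(M(N_j)),
\end{equation}
and these vectors are independent by Lemma \ref{lWeightSpace}.
\end{proof}

\section{Examples and applications}

The proof shows that $\dim H=\min(w_1,w_2,w_3)$. With weights given by their numerical labels, this says that the multiplicity of $V(e,f)$ in $V(a,b)\otimes V(c,d)$ is the least of the three weight multiplicities
\[
\dim V(b,a)_{(c-e,\,d-f)},\quad
\dim V(d,c)_{(f-b,\,e-a)},\quad
\dim V(e,f)_{(a-d,\,b-c)} .
\]
This is a regrouping of the known closed formula for the multiplicity (\cite{OR}, see also \cite[\S1.1]{CPV}), which here comes out as a consequence. One weight space alone does not suffice:

\begin{example}\label{eThreeBounds}
For $V(1,1)\otimes V(1,1)\to V(2,2)$ we have $s=t=0$ and
\[
N_j=\begin{pmatrix}0&-j&1+j\\ j&0&1-j\\ 1-j&1+j&0\end{pmatrix}.
\]
Here $W$ is the zero weight space of $V(2,2)$, of dimension $w_3=3$. The two smallest members in the proof of Proposition \ref{pUpperBound} are $n_{12}$ and $n_{21}$, and $\dim H=w_1=w_2=1$.
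\end{example}

By \eqref{fValue}, the coordinates of any $\varphi\in H$ in the basis $(\varphi_j)$ can be read off from the remainder of $\varphi(m)$ modulo $\delta$.

\begin{example}
Identify $V(1,1)$ with $\mathfrak{sl}_3(\CC)$ by sending $e_px_q$ to the matrix unit $E_{pq}$. For $V(1,1)\otimes V(1,1)\to V(1,1)$ we find $J=\{0,1\}$, $M(N_0)=e_3x_3$ and $M(N_1)=e_1x_1$. The Lie bracket sends $m=E_{13}\otimes E_{31}$ to $e_1x_1-e_3x_3$, so it equals $\varphi_1-\varphi_0=\pi_{1,1}\circ(\beta-\alpha)$.
\end{example}

\begin{example}
The proofs in \cite{BvB} that $\PP(V(4,4))/G$ and the moduli space of plane curves of degree $34$ are rational start from maps
\[
V(4,4)\otimes V(2,5)\to V(1,7),\qquad V(0,34)\otimes V(14,1)\to V(0,21).
\]
Here $(s,t)=(3,1)$ and $(14,0)$ respectively, and the tables are
\[
\begin{pmatrix}0&3-j&j\\ j&0&1-j\\ 4-j&2+j&0\end{pmatrix},\qquad
\begin{pmatrix}0&14-j&j-14\\ j&0&14-j\\ 34-j&j-13&0\end{pmatrix}.
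\]
The first is non-negative for $j=0,1$, which gives the basis $\pi_{1,7}\circ\vartheta\circ\alpha^3$, $\pi_{1,7}\circ\vartheta\circ\beta\circ\alpha^2$. The second is non-negative only for $j=14$, which gives $\beta^{14}$. For the geometric arguments and rank computations that lead from these maps to rationality we refer to \cite[\S5]{BvB}.
\end{example}

\end{document}
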